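\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Dom}{\mathcal{D}(\mathbf{L})}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\opphi}{\partial_t^{\star\phi}}
\newcommand{\opb}{\partial_t^{\star\pmb{\phi}}}

\title{A Hille--Yosida theorem for self-similar Cauchy problems}
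\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patie and Srapionyan attached to a Bernstein function $\phi$ a self-similar analogue of the Caputo derivative, and solved the associated Cauchy problem for Markov generators that are normal or have an eigenfunction expansion. We determine all operators on a Banach space for which this problem is well posed. The criterion is an explicit sequence of resolvent inequalities, which for the ordinary derivative are those of Hille and Yosida. It holds for every $\phi$ with $\phi(0)=0$ and finite mean, with no regularity assumption on the L\'evy measure and no growth assumption on the solutions. We also find the optimal angle for sectorial operators and the optimal sector of analyticity in time. In particular, the first resolvent inequality alone characterizes well-posedness if and only if $\phi$ is slowly varying.
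\end{abstract}

\maketitle

\section{Introduction}

The Caputo derivative of order $\alpha\in(0,1)$ sends a function $h$ to
\[
\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\int_0^t h'(r)\Big(1-\frac rt\Big)^{-\alpha}dr .
\]
Baeumer and Meerschaert \cite{BM} solved the corresponding Cauchy problem by running a semigroup along the inverse of a stable subordinator. Patie and Srapionyan \cite{PS} kept the scaling of this operator and changed its kernel. Let $\phi\not\equiv0$ be a Bernstein function, written as
\begin{equation}\label{eq:phi}
\phi(z)=\phi(0)+bz+\int_0^\infty(1-e^{-zx})\mu(dx)=bz+z\int_0^1r^{z-1}m(r)dr,
\end{equation}
where $m(e^{-x})=\phi(0)+\mu(x,\infty)$. For $\alpha>0$ put
\begin{equation}\label{eq:op}
\opphi h(t)=bt^{1-\alpha}h'(t)+t^{-\alpha}\int_0^th'(r)m\Big(\frac rt\Big)dr,
\end{equation}
and let $\opb$ be the same operator with $r^{-\alpha}m(r)$ in place of $m(r)$. The self-similar Cauchy problem is
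\begin{equation}\label{eq:CP}
\opb u(t)=\bL u(t),\quad t>0,\qquad u(0)=f.
\end{equation}
It is posed for $\phi$ in the class $\B$ defined by $\phi(0)=0$ and $\phi'(0^+)<\infty$, which is exactly the condition for $\opb t^\alpha$ to be finite. The Caputo derivative corresponds to $\phi(z)=\Gamma(z+\alpha)/\Gamma(z)$.

The main result of \cite{PS}, Theorem 4.1 there, assumes that $\alpha<1$, that $\phi$ extends analytically to $\Re z>-\alpha$, and that $\bL$ generates a Markov semigroup $P$ on an $L^2$ space which is normal or has a suitable eigenfunction expansion. It states that $\E[P_{\zeta_t}f]$ solves \eqref{eq:CP} and is holomorphic in a half-plane, where $\zeta$ is the inverse of the increasing self-similar Markov process associated with $\phi$. Bender and Butko \cite{BB} later studied integral equations with general kernels, including homogeneous ones. With Bormann \cite{BBB} they proved a subordination formula for all generators of $C_0$-semigroups, when the kernel satisfies an $L^{1+\varepsilon}$ condition and the scalar solutions are completely monotone. All these results give sufficient conditions on $\bL$. They leave two questions open.
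\begin{enumerate}
\item For which closed operators $\bL$ is \eqref{eq:CP} well posed?
\item In which sector is the solution holomorphic?
\end{enumerate}

Theorem \ref{thm:HY} answers the first question. Put $\phi_\alpha(z)=\phi(\alpha z)$ and consider the operators
\begin{equation}\label{eq:Gn}
G_n(t^\alpha)=\frac{1}{\phi_\alpha(1)\cdots\phi_\alpha(n)}\,\big(\opphi\big)^n\Big[t^{\alpha n}(1-t^\alpha\bL)^{-1}\Big],\qquad n\ge0 .
\end{equation}
The problem is well posed if and only if $\bL$ is densely defined and the operators $G_n(t/\phi_\alpha(n+1))$ are bounded uniformly for large $n$ and bounded $t$. For $\phi(z)=z$ and $\alpha=1$ one has $G_n(t)=(1-t\bL)^{-n-1}$, and this is the Hille--Yosida theorem. Theorem \ref{thm:sector} answers the second question in terms of an angle $\Theta_\phi\in[0,\pi/2]$. For generators of bounded semigroups the optimal half-angle is $(\pi/2-\Theta_\phi)/\alpha$. The half-plane assertion of \cite{PS} therefore needs a restriction, see Remark \ref{rem:half}.

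For Volterra equations of convolution type, generation theorems go back to Da Prato and Iannelli \cite{DI}; see Pr\"uss \cite{Pr} and, for the Caputo derivative, Bazhlekova \cite{Ba}. They use the Laplace transform and assume exponential growth. That assumption is a real restriction in general \cite{DP}, although Abadias and Miana \cite{AM} recently showed that it is automatic in the Caputo case. For \eqref{eq:CP} the Laplace transform is of no help and no growth bound is automatic, see Section \ref{sec:poisson}.

We use instead the multiplicative convolution with the remainder variable of Bertoin and Yor \cite{BY}, which Alili, Jedidi and Rivero \cite{AJR} wrote as an infinite product. Inverting such a product one factor at a time is the idea of Hirschman and Widder \cite{HW}, and deducing generation from real inversion is classical, see \cite{ABHN}. Two further points have to be settled here. First, without a growth bound the solution has no transform, so we truncate it and control the error by a Leibniz formula. Second, the potential measure of $\phi$ may be singular, so the equation has no evident smoothing effect. We show that at every large frequency either this measure acts like an integrable function or the solution is negligible.

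Section \ref{sec:rem} contains the estimates on Bernstein-gamma functions. Section \ref{sec:op} inverts the self-similar operators and turns \eqref{eq:CP} into an integral equation. The main results are stated and proved in Section \ref{sec:main}, and Section \ref{sec:ex} gives examples.

\section{The remainder martingale and Bernstein-gamma functions}\label{sec:rem}

Let $\phi$ be as in \eqref{eq:phi}. We use freely that $\phi(cu)\le c\phi(u)$ for $c\ge1$ and $u^k|\phi^{(k)}(u)|\le k!\phi(u)$ for $u>0$, see \cite{SSV}. For $\Re z>0$,
\begin{equation}\label{eq:measures}
\frac{\phi(z)}{z}=\int e^{-zx}O(dx),\qquad \frac1{\phi(z)}=\int e^{-zx}V(dx),\qquad \log\frac{\phi(z)}{\phi(1)}=\int(e^{-x}-e^{-zx})H(dx).
\end{equation}
Here $O(dx)=b\delta_0(dx)+m(e^{-x})dx$, and the positive measures $V$ and $H$ are the potential and harmonic potential measures \cite[Lemma 2]{AJR}. The Bernstein-gamma function $W_\phi$ satisfies $W_\phi(1)=1$ and $W_\phi(z+1)=\phi(z)W_\phi(z)$. It is holomorphic and zero-free for $\Re z>0$, see \cite{PSa}. By \cite{BY} and \cite[Theorem 2]{AJR}, there are positive random variables $R$ and $I$ with
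\begin{equation}\label{eq:RI}
\E[R^z]=W_\phi(z+1),\qquad \E[I^z]=\frac{\Gamma(z+1)}{W_\phi(z+1)},\qquad \Re z>-1 .
\end{equation}
Let $Y_k$, $k\ge1$, be independent with laws $\phi(k)e^{-kx}V(dx)$, and put
\[
\lambda_n=\phi(n+1),\qquad Z_n=\lambda_ne^{-Y_1-\dots-Y_n},\qquad \Lambda_n(z)=\E[Z_n^z]=\lambda_n^z\prod_{k=1}^n\frac{\phi(k)}{\phi(k+z)} .
\]
The sequence $(Z_n)_{n\ge0}$ is a positive martingale with mean $\phi(1)$, and $Z_{n+1}/Z_n\le\lambda_{n+1}/\lambda_n\le2$. By \cite[Theorem 3]{AJR} its almost sure limit has the law of $R$, and we take $R$ to be this limit. Then $R\le\phi(\infty)$, the variable $R_n=\lambda_nR/Z_n$ is independent of $Y_1,\dots,Y_n$, and
\begin{equation}\label{eq:Rn}
\E[R_n^N]=\phi(n+1)\cdots\phi(n+N)\le\phi(n+N)^N,\qquad N=1,2,\dots
\end{equation}
The product formula for $\Lambda_n$ and Jensen's inequality give, for real $N\ge1$ and $p\ge n$,
\begin{equation}\label{eq:Lam}
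\Lambda_p(N+1)\le\phi(N+1)\Lambda_p(N),\qquad \Lambda_p(N)\ge\Lambda_n(N)\ge\frac{\lambda_n^N}{(1+N)^{n}},\qquad \Lambda_p(-\tfrac12)\ge\phi(1)^{-1/2}.
\end{equation}
For $u>0$ and real $y$ we set
\[
j_u(y)=\log\frac{|\phi(u+iy)|}{\phi(u)},\qquad J(y)=\sum_{k\ge1}j_k(y)=-\log|W_\phi(1+iy)|,\qquad \Theta_\phi=\limsup_{y\to\infty}\frac{J(y)}y .
\]
This rate of decay of $W_\phi$ is studied in \cite{PSa}, and in \cite{MS} under a positive increase condition. Finally, let
\[
\cG_\phi(q)=\sum_{n\ge0}\frac{q^n}{W_\phi(n+1)}=\E[e^{qI}],\qquad |q|<\phi(\infty).
\]
For $\phi\in\B$ this is $\phi'(0^+)$ times the derivative of the generalized Mittag-Leffler function of \cite{PS}.

\begin{proposition}\label{prop:W}
\begin{enumerate}[(i)]
\item For all real $v,y$ we have $J(v)\le\frac\pi2|v|$ and $J(v)\le2J(y)+\pi|v-y|$. For $p\ge0$ and $N\ge-\frac12$,
\[
\frac{\Lambda_p(N)}{|\Lambda_p(N+iv)|}\le(1+2|v|)e^{J(v)} .
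\]
\item We have $\Theta_{\phi_\alpha}=\Theta_\phi$. If $\phi$ varies regularly at infinity with index $\beta$, then $\Theta_\phi=\beta\pi/2$. Moreover, $\Theta_\phi=0$ if and only if $\phi$ varies slowly, and $\Theta_\phi<\pi/2$ if and only if $\limsup_{u\to\infty}u\phi'(u)/\phi(u)<1$.
\item The function $q\mapsto\cG_\phi(-q)$ extends holomorphically to $|\arg q|<\pi-\Theta_\phi$ and is $O(|q|^{-1/2})$ on closed subsectors. It has no bounded holomorphic extension to a sector of larger half-angle.
\item For every $\delta>0$ there are $\nu\in L^1(\R)$ and $y_0>0$ such that
\[
\frac1{\phi(1+iy)}=\widehat\nu(y):=\int_\R e^{-iyx}\nu(x)dx\qquad\text{whenever }|y|\ge y_0\text{ and }J(y)\ge\delta|y| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:measures},
\begin{equation}\label{eq:j}
j_u(y)=\int(1-\cos xy)e^{-ux}H(dx),\qquad j_u(y)\le\tfrac12\log(1+y^2/u^2).
\end{equation}
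So $j_u$ is non-negative and non-increasing in $u$, and $J(y)\le\int_0^\infty j_u(y)du\le\pi|y|/2$. The inequality $1-\cos(a+a')\le2(1-\cos a)+2(1-\cos a')$ gives $J(v)\le2J(y)+2J(v-y)$. The logarithm of the last ratio in (i) is $\sum_{k=1}^pj_{k+N}(v)\le j_{1/2}(v)+J(v)$.

(ii) By \eqref{eq:j},
\[
\frac{J(y)}y=\int_0^\infty\log\frac{|\phi(y(u+i))|}{\phi(yu)}du+O\Big(\frac{\log y}y\Big).
\]
The functions $\phi(y\,\cdot)/\phi(y)$ form a normal family on $\Re z>0$. Their limit points $\psi$ as $y\to\infty$ are Bernstein functions with $\psi(1)=1$, and they are the same for $\phi$ and $\phi_\alpha$. By dominated convergence,
\[
\Theta_\phi=\max_\psi\int_0^\infty\log\frac{|\psi(u+i)|}{\psi(u)}du .
\]
Under regular variation the only limit point is $z^\beta$, which gives $\beta\pi/2$. The set of limit points is stable under $\psi\mapsto\psi(c\,\cdot)/\psi(c)$. Hence $\Theta_\phi=0$ forces $|\psi(u+iy)|=\psi(u)$ for all $u,y$, so every $\psi$ is constant, and $\phi$ varies slowly. Finally, $\Theta_\phi=\pi/2$ if and only if some $\psi$ satisfies $|\psi(u+i)/(u+i)|=\psi(u)/u$ for all $u$. By \eqref{eq:measures} this means that the measure $O$ of $\psi$ is carried by $0$, which is equivalent to $\psi'(1)=1$.

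(iii) For $z=a+iv$ with $0<a<1$, \eqref{eq:RI} gives
\[
\int_0^\infty\E[e^{-qI}]q^{z-1}dq=\frac{\pi}{\sin(\pi z)W_\phi(1-z)} .
\]
As in (i), the modulus lies between constant multiples of $e^{J(v)-\pi|v|}$ and $(1+|v|)e^{J(v)-\pi|v|}$. Mellin inversion on $a=\frac12$ proves the first claim. Suppose there is a bounded extension to $|\arg q|<\gamma$, and let $\gamma'<\gamma$. Since the function is $O(q^{-1/2})$ on the positive axis, the Phragm\'en--Lindel\"of theorem shows that it is $O(|q|^{-2a})$ at infinity on $|\arg q|\le\gamma'$, for some small $a>0$. Rotating the ray of integration, the integral above is $O(e^{-\gamma'|v|})$. Hence $\gamma'\le\pi-\Theta_\phi$.

(iv) For $n\ge1$ put $\omega_n(y)=\phi(n+iy)/\phi(n)-1$. We first show that
\begin{equation}\label{eq:TV}
\frac{\omega_n(y)}{\phi(1+iy)}=\widehat\varsigma_n(y)\quad\text{for a signed measure with}\quad\|\varsigma_n\|\le C\phi(n)^{-1/2},
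\end{equation}
where $\|\cdot\|$ is the total variation. Write
\[
\phi(1+z)-\phi(1)=\phi(n+z)-\phi(n)+\psi(z),\qquad \psi(z)=\int(1-e^{-zx})(e^{-x}-e^{-nx})\mu(dx).
\]
Here $\psi$ is the exponent of a compound Poisson process of rate $r\le\phi(n)$. Differentiating the Poisson weights in $t$ shows that $\psi e^{-t\psi}$ is the Laplace transform of a measure of norm at most $\E|N_t-rt|/t\le\sqrt{r/t}$, where $N_t$ is Poisson with mean $rt$. Therefore
\[
\frac{\psi(z)}{\phi(1+z)}=\int_0^\infty e^{-t\phi(1)}e^{-t(\phi(n+z)-\phi(n))}\psi(z)e^{-t\psi(z)}dt
\]
is the transform of a measure of norm at most $\sqrt{\pi\phi(n)/\phi(1)}$. The function $1-\phi(1)/\phi(1+z)$ is the transform of a measure of norm at most $2$. Subtracting and dividing by $\phi(n)$ proves \eqref{eq:TV}.

Next let $\varepsilon>0$, and suppose that $|\omega_n(y)|\le\varepsilon$ for some $n\le\varepsilon|y|$. Then $j_u(y)\le\varepsilon$ for all $u\ge\varepsilon|y|$, so
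\[
\frac{J(y)}{|y|}\le\int_0^\varepsilon\tfrac12\log(1+u^{-2})du+\int_\varepsilon^\infty\min\big(\varepsilon,\tfrac12\log(1+u^{-2})\big)du .
\]
Fix $\varepsilon$ so small that the right side is less than $\delta$. Then
\begin{equation}\label{eq:nonres}
J(y)\ge\delta|y|\quad\Longrightarrow\quad|\omega_n(y)|>\varepsilon\ \text{ for all }1\le n\le\varepsilon|y| .
\end{equation}

Choose a smooth $\varphi$ supported in $\{1/\varepsilon\le|x|\le4/\varepsilon\}$ with $\sum_{l\in\mathbb Z}\varphi(2^{-l}x)=1$ for $x\ne0$. Choose a smooth function $\iota$ on $\mathbb C$ which vanishes for $|w|\le\varepsilon/2$ and equals $1/w$ for $|w|\ge\varepsilon$. For $l\ge0$ put
\[
w_l(x)=\omega_{2^l}(2^lx),\qquad \beta_l=\frac{2^l\phi'(2^l)}{\phi(2^l)} .
\]
Then $|w_l(x)|\le\beta_l|x|$ and $|w_l^{(k)}|\le k!$ for $k\ge1$. So the functions $\varphi\cdot(\iota\circ w_l)$ are bounded in $C^2$, have a common compact support, and vanish identically unless $\beta_l\ge\varepsilon^2/8$. It follows that
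\[
\varphi(2^{-l}y)\,\iota(\omega_{2^l}(y))=\widehat\nu_l(y),\qquad\|\nu_l\|_{L^1}\le C\beta_l .
\]
The series $\nu=\sum_{l\ge0}\nu_l*\varsigma_{2^l}$ converges in $L^1$ by \eqref{eq:TV}, because
\[
\sum_{l\ge0}\beta_l\phi(2^l)^{-1/2}\le2\int_{1/2}^\infty\phi'(u)\phi(u)^{-3/2}du<\infty .
\]
If $|y|\ge4/\varepsilon$ and $J(y)\ge\delta|y|$, then \eqref{eq:nonres} gives $\widehat\nu(y)=\sum_l\varphi(2^{-l}y)/\phi(1+iy)=1/\phi(1+iy)$.
\end{proof}

\section{Inversion of the self-similar convolution operators}\label{sec:op}

From now on $\bL$ is a closed operator on a complex Banach space $\X$, and its domain $\Dom$ carries the graph norm.

\begin{definition}\label{def:wp}
A \emph{strong solution} of \eqref{eq:CP} is a function $u:[0,\infty)\to\Dom$ which satisfies \eqref{eq:CP} and for which $t\mapsto u(t^{1/\alpha})$ belongs to $C^1([0,\infty);\X)$. The problem is \emph{well posed} if $\bL$ has non-empty resolvent set and there is exactly one strong solution for each $f\in\Dom$.
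\end{definition}

For the ordinary derivative this is the classical notion, see \cite[Theorem II.6.7]{EN}. The solutions constructed in \cite{PS} have this regularity. Some condition at $t=0$ is needed for uniqueness, see Section \ref{sec:poisson}.

The substitution $t^\alpha\mapsto t$ turns the two operators attached to $(\phi,\alpha)$ into those attached to $(\phi_\alpha,1)$. \emph{We therefore take $\alpha=1$ in this section and in all proofs.} Write $\D=t\frac d{dt}$ and $\tau_xh(t)=h(te^{-x})$, and define
\[
\cY_kh=\E[\tau_{Y_k}h],\qquad \cK h(t)=\frac{t}{\phi(1)}\cY_1h(t),\qquad \cR_nh(t)=\E[h(tR_n)],\qquad \cR=\cR_0 .
\]
For $\phi\in\B$ the measure $O$ has finite mass $\m=\phi'(0^+)$, and $\opb u=\cO u'$ with $\cO h=\int\tau_xh\,O(dx)$.

In the variable $\log t$ these operators are convolutions with finite measures, up to a factor $t$. Identities between them can thus be checked on the powers $t^z$. In this way one finds
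\begin{equation}\label{eq:ids}
\cR=\cY_1\cdots\cY_n\cR_n,\qquad \cR\cK h(t)=t\,\cR h(t),\qquad \cO\cK h(t)=\int_0^th(s)ds .
\end{equation}
Let $\mathcal S$ be the class of smooth functions on an interval $(0,t_0]$ for which all $\D^jh$, $j\ge0$, are bounded. For $h\in\mathcal S$ and $k\geq1$, an integration by parts gives $\opphi[t^kh]=t^{k-1}\phi(k+\D)h$, where
\begin{equation}\label{eq:phiD}
\phi(k+\D)h=\phi(k)h+b\D h+\int_0^\infty(h-\tau_xh)e^{-kx}\mu(dx).
\end{equation}
Comparing Laplace transforms, $\phi(k+\D)/\phi(k)$ is the inverse of $\cY_k$ on $\mathcal S$. Convolving with smooth mollifiers carried by $x\geq0$, we see that $\cY_k$ is injective on bounded continuous functions on $(0,t_0]$.

The integral equation that we need makes sense for every Bernstein function. It reads
\begin{equation}\label{eq:V}
v=f+\cK\bL v,\qquad v\in C([0,\infty);\Dom).
\end{equation}
We put $F(t)=(1-t\bL)^{-1}$ whenever this bounded inverse exists.

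\begin{proposition}\label{prop:op}
\begin{enumerate}[(i)]
\item Let $\phi\in\B$, let $\bL$ have non-empty resolvent set, and let $f\in\Dom$. Then $v\mapsto u=\m^{-1}\cO v$ is a bijection from the solutions of \eqref{eq:V} onto the strong solutions of \eqref{eq:CP}, and $u'=\m^{-1}\bL v$.
\item Suppose that $\|F(t)\|\le M$ on $(0,t_0]$, and put $\eta=1/(4M+4)$. Then $s\mapsto F(e^s)$ is holomorphic and bounded by $2M$ within distance $\eta$ of $(-\infty,\log t_0]$. The operators \eqref{eq:Gn} are defined on $(0,t_0]$, commute with $\bL$, and satisfy $G_0=F$ and
\begin{equation}\label{eq:rec}
G_n=\cY_{n+1}G_{n+1},\qquad G_nf=f+\lambda_n\cK G_{n+1}\bL f\quad(f\in\Dom).
\end{equation}
\item In the situation of (ii), let $\Phi=F$ or $\Phi=\bL F$, and let $N\ge\max(1,2n/\eta)$. If $q$ is continuous on $(0,t_0]$ and $\|q(t)\|\le t^N$, then
\[
\Phi\,\cY_1\cdots\cY_nq=\cY_1\cdots\cY_n\widetilde q
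\]
for a continuous $\widetilde q$ with $\|\widetilde q(t)\|\le Ct^{N-1}$. The constant depends only on $M$ and $t_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We first show that $\cO$ is injective on $C([0,\infty);\X)$. Let $\mathcal T$ be a subordinator with exponent $\phi$. Put $\Pi_sw=\E[\tau_{\mathcal T_s}w]$ and $\mathcal Aw(t)=t^{-1}\int_0^tw$. Testing on powers gives
\[
\mathcal A(1-\Pi_s)=(1-\mathcal A)\int_0^s\Pi_r\,dr\,\cO .
\]
If $\cO w=0$, then $w(0)=0$ and $w=\Pi_sw$ for all $s$. Letting $s\to\infty$ gives $w=0$.

If $v$ solves \eqref{eq:V}, then $u=f+\m^{-1}\int_0^t\bL v$ by \eqref{eq:ids}. Hence $\cO u'=\m^{-1}\cO\bL v=\bL u$. Conversely, let $u$ be a strong solution and put $v=f+\m\cK u'$, so that $\cO v=\m u$. For a resolvent $Q=(\lambda-\bL)^{-1}$ we have
\[
\cO\big(\m Qu'-(\lambda Q-1)v\big)=\m Q\bL u-\m(\lambda Q-1)u=0 .
\]
Thus $v=Q(\lambda v-\m u')$, that is, $v(t)\in\Dom$ and $\bL v=\m u'$. So $v$ solves \eqref{eq:V}.

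(ii) We have $1-z\bL=(1-t\bL)\big(1-(z/t-1)(F(t)-1)\big)$, and $|z/t-1|\le2\eta$ when $|\log(z/t)|\le\eta$. The Neumann series gives the first claim. By Cauchy's inequalities $F\in\mathcal S$, so that
\[
G_n=\prod_{k=1}^n\frac{\phi(k+\D)}{\phi(k)}F .
\]
This gives the first identity in \eqref{eq:rec}. For the second, apply the same product to $Ff=f+tF\bL f$ and use $\phi(k+\D)[th]=t\phi(k+1+\D)h$.

(iii) Since $\bL F(z)=(F(z)-1)/z$, in both cases $\|\D^j\Phi(t)\|\le C_1j!\eta^{-j}/t$. By mollification we may assume that $q$ is smooth, with $\D^jq=O(t^N)$ for all $j$. From \eqref{eq:phiD},
\[
\phi(k+\D)(\Phi h)-\Phi\,\phi(k+\D)h=b(\D\Phi)h+\int_0^\infty\!\!\int_0^x\tau_a\big[(\D\Phi)\tau_{x-a}h\big]da\,e^{-kx}\mu(dx).
\]
Take $h=\cY_kq$ and apply $\cY_k/\phi(k)$. This gives
\[
\Phi\,\cY_kq=\cY_k\Big(\Phi q+\int\tau_a\big[(\D\Phi)\tau_{a'}q\big]\pi_k(da,da')\Big),
\]
where $\pi_k$ is a positive measure on $[0,\infty)^2$ with
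\[
\int e^{-(N-1)(a+a')}\pi_k(da,da')=\frac{\phi'(k+N-1)}{\phi(k+N-1)}\le\frac1N .
\]
The $\tau_a$ commute with the $\cY_k$, so iteration yields the required identity with
\[
\widetilde q=\sum_{A\subset\{1,\dots,n\}}\int\tau_a\big[(\D^{|A|}\Phi)\tau_{a'}q\big]\pi_A(da,da'),
\]
where $\pi_A$ is the convolution of the $\pi_k$, $k\in A$. Hence
\[
\|\widetilde q(t)\|\le C_1t^{N-1}\sum_{j=0}^n\binom nj\frac{j!}{(\eta N)^j}\le2C_1t^{N-1}. \qedhere
\]
\end{proof}

\section{Well-posedness, stochastic representation and analyticity}\label{sec:main}

In the statements of this section $\alpha>0$ is arbitrary, $G_n$ is given by \eqref{eq:Gn}, and $\lambda_n=\phi_\alpha(n+1)$. We consider the following condition.

\medskip
\noindent\textbf{Condition (HY).} \emph{For every $T>0$ there are $M<\infty$ and $n_0\ge0$ such that $1-t\bL$ is invertible for $0<t\le T/\lambda_{n_0}$ and}
\[
\|G_n(t)\|\le M\qquad\text{\emph{for all} }n\ge0\text{ \emph{and} }0<t\le T/\lambda_{\max(n,n_0)} .
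\]

By Proposition \ref{prop:op}(ii), the inequality for $n=0$ ensures that the other $G_n$ are defined. This first inequality is equivalent to the following.

\medskip
\noindent\textbf{Condition (R).} \emph{The operator $(1-t\bL)^{-1}$ exists and is bounded on $(0,t_0]$, for some $t_0>0$ if $\phi(\infty)=\infty$, and for every $t_0>0$ if $\phi(\infty)<\infty$.}

\begin{theorem}\label{thm:HY}
Let $\phi\in\B$, $\alpha>0$, and let $\bL$ be a closed operator on a Banach space.
\begin{enumerate}[(i)]
\item The problem \eqref{eq:CP} is well posed if and only if $\Dom$ is dense and \emph{(HY)} holds.
\item In that case $G(t)f=\lim_{n\to\infty}G_n(t/\lambda_n)f$ exists for all $f\in\X$, uniformly for bounded $t$. For $f\in\Dom$ the strong solution is
\[
u(t)=f+\frac1{\phi_\alpha'(0^+)}\int_0^{t^\alpha}G(s)\bL f\,ds .
\]
\item In that case, $\|G(t)\|\le M$ for all $t>0$ if and only if $(0,\infty)$ lies in the resolvent set of $\bL$ and $\|G_n(t)\|\le M$ for all $n\ge0$ and $t>0$.
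\end{enumerate}
For an arbitrary Bernstein function $\phi\not\equiv0$ and $\alpha=1$, the same assertions hold for the equation \eqref{eq:V}, whose solution is $v=Gf$.
\end{theorem}

Well-posedness of \eqref{eq:V} is understood as in Definition \ref{def:wp}. In the next theorem, sectors are taken on the Riemann surface of the logarithm.

\begin{theorem}\label{thm:sector}
Let $\phi\in\B$, $\alpha>0$, and let $\bL$ be densely defined.
\begin{enumerate}[(i)]
\item Suppose that for every $T>0$ there are $r>T/\phi(\infty)$ and $\vartheta\in(\Theta_\phi,\pi]$ such that $(1-z\bL)^{-1}$ exists and is bounded on $\{0<|z|\le r,\ |\arg z|\le\vartheta'\}$ for each $\vartheta'<\vartheta$. Then \eqref{eq:CP} is well posed. If $\vartheta$ does not depend on $T$, then $u$ and $\bL u$ extend holomorphically to
\[
|\arg t|<(\vartheta-\Theta_\phi)/\alpha .
\]
\item Both angles are optimal for every $\phi$. Let $\vartheta\in(0,\pi]$ and let $\bL$ be normal with spectrum $\{|\arg\lambda|\ge\vartheta\}\cup\{0\}$, or let $\vartheta=\pi/2$ and $\bL=d/dx$ on $L^2(\R)$. If \eqref{eq:CP} is well posed, then $\vartheta\ge\Theta_\phi$. If moreover all strong solutions extend holomorphically to $|\arg t|<\gamma$, then $\gamma\le(\vartheta-\Theta_\phi)/\alpha$.
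\item Well-posedness is equivalent to \emph{(R)} for all densely defined $\bL$ if and only if $\phi$ varies slowly at infinity.
\end{enumerate}
\end{theorem}

Recall from \cite[Proposition 2.1]{PS} that $\zeta_t$ has the law of $t^\alpha\zeta_1$, and that
\begin{equation}\label{eq:zeta}
\E[\zeta_1^z]=\frac{\Gamma(z)}{\phi_\alpha'(0^+)W_{\phi_\alpha}(z)},\qquad\Re z>0 .
\end{equation}
Only this law is used below. The next statement contains the existence part of \cite[Theorem 4.1]{PS}, now for all $t>0$ and all $f\in\Dom$. Compare \cite{BBB} for integral equations.

\begin{corollary}\label{cor:sg}
Let $\phi\in\B$ and let $\bL$ generate a $C_0$-semigroup $P$, assumed bounded if $\phi$ is bounded. Then \eqref{eq:CP} is well posed and $u(t)=\E[P_{\zeta_t}f]$. If $\Theta_\phi<\pi/2$, then $u$ and $\bL u$ are holomorphic for $|\arg t|<(\pi/2-\Theta_\phi)/\alpha$.
\end{corollary}

\begin{remark}\label{rem:half}
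The translation semigroup on $L^2(\R)$ is Markov and normal. So, by Theorem \ref{thm:sector}, the analyticity on $\Re t>0$ stated in \cite[Theorem 4.1]{PS} holds for all normal Markov semigroups if and only if $\Theta_\phi\le(1-\alpha)\pi/2$. It always holds for self-adjoint ones, since then $\vartheta=\pi$. By Proposition \ref{prop:W}(ii), there is a sector of analyticity common to all bounded semigroups if and only if $\limsup_{u\to\infty}u\phi'(u)/\phi(u)<1$.
\end{remark}

\begin{remark}
Theorem \ref{thm:HY} concerns the whole half-line, as does \cite{PS}. Each implication in its proof shortens the time interval by a factor independent of $T$. We do not determine the exact lifetime of a problem that is well posed only locally.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:HY}]
By Proposition \ref{prop:op}(i) it suffices to treat \eqref{eq:V}, for an arbitrary Bernstein function. We write $U_n(t)=G_n(t/\lambda_n)$ and $U_n(0)=1$.

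\smallskip\noindent\emph{Step 1: truncation.}
Let $v$ solve \eqref{eq:V} and fix $T>0$. Put $h(t)=v(\min(t,2T))$ and $\|v\|_T=\max_{[0,2T]}\|v\|$. Take a continuous $\chi$ with values in $[0,1]$, equal to $0$ on $[0,T]$ and to $1$ on $[2T,\infty)$. As $h-f-\bL\cK h$ vanishes on $[0,2T]$,
\[
h-f-\bL\cK h=E_0-\bL E_1,\qquad E_0=\chi\cdot(h-f),\quad E_1=\chi\cdot\cK h .
\]
Apply $\cR$ and use \eqref{eq:ids}:
\begin{equation}\label{eq:trunc}
(1-t\bL)\cR h(t)=f+\cR E_0(t)-\bL\cR E_1(t).
\end{equation}
The $E_i$ vanish on $[0,T]$ and grow at most linearly. Hence $\|E_i(t)\|\le C_T\|v\|_T(t/T)^N$ for all integers $N\ge1$, with $C_T$ independent of $N$. By \eqref{eq:Rn},
\begin{equation}\label{eq:tail}
\|\cR_nE_i(t)\|\le C_T\|v\|_T\big(t\phi(n+N)/T\big)^N .
\end{equation}
If $\phi$ is bounded, then $\cR E_i=0$ on $(0,T/\phi(\infty)]$, because $R\le\phi(\infty)$.

\smallskip\noindent\emph{Step 2: inversion and uniqueness under} (R).
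We claim that there is $c>0$, independent of $T$, such that for large $n$
\begin{equation}\label{eq:inv}
\big\|U_n(t)f-\E[h(tR/Z_n)]\big\|\le\varepsilon_n\|v\|_T,\qquad0<t\le cT,
\end{equation}
where $\varepsilon_n\to0$ and $\varepsilon_n$ does not depend on $v$. On $(0,t_0]$, equation \eqref{eq:trunc} reads
\[
\cR h=Ff+F\,\cR E_0-\bL F\,\cR E_1 .
\]
Recall that $\cR=\cY_1\cdots\cY_n\cR_n$, that $F=\cY_1\cdots\cY_nG_n$, and that the $\cY_k$ are injective.

If $\phi$ is bounded, take $t_0=T/\phi(\infty)$. Then $G_nf=\cR_nh$ on $(0,t_0]$, which is \eqref{eq:inv} with $c=\phi(1)/\phi(\infty)$ and $\varepsilon_n=0$.

If $\phi$ is unbounded, fix $t_0$ and $\eta$ independently of $T$, and an integer $A\ge2/\eta$. Let $N=A(n+1)$. Proposition \ref{prop:op}(iii) and \eqref{eq:tail} give
\[
\|G_n(t)f-\cR_nh(t)\|\le C_T'\|v\|_T\,\frac{\phi(n+N)}T\Big(\frac{t\phi(n+N)}T\Big)^{N-1},\qquad t\le t_0 .
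\]
Put $c=1/(2A+2)$. We have $\phi(n+N)\le(A+1)\lambda_n$, and $cT/\lambda_n\le t_0$ for large $n$. So \eqref{eq:inv} holds with $\varepsilon_n=O(\lambda_n2^{-N})$, which tends to $0$ since $\lambda_n=O(n)$.

As $R/Z_n\to1$ almost surely and $T$ is arbitrary, $U_n(t)f\to v(t)$ uniformly for bounded $t$. In particular, \eqref{eq:V} has at most one solution under (R).

\smallskip\noindent\emph{Step 3: necessity.}
Assume that \eqref{eq:V} is well posed, and write $v_f$ for the solution. By the closed graph theorem, $f\mapsto v_f$ is continuous from $\Dom$ to $C([0,\infty);\Dom)$. With $Q=(\lambda-\bL)^{-1}$, put $G(t)f=(\lambda-\bL)v_{Qf}(t)$. This is a strongly continuous family of bounded operators on $\X$. Uniqueness gives $v_{Qf}=Qv_f$ for $f\in\Dom$, so $Gf=v_f$ for such $f$, and $G(t)$ commutes with $\bL$. For any $f\in\X$, the function $\cK Gf=\lambda\cK v_{Qf}-v_{Qf}+Qf$ has values in $\Dom$, and $\phi(1)t^{-1}(\cK Gf)(t)\to f$ as $t\to0$. Thus $\Dom$ is dense.

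Apply Step 1 to $v=Gf$ and define
\[
A_1(t)f=\cR h(t)-t^{-1}\cR E_1(t),\qquad A_2(t)f=\cR E_0(t)-t^{-1}\cR E_1(t).
\]
These are bounded operators commuting with $\bL$, and \eqref{eq:trunc} says that $(1-t\bL)A_1(t)=1+A_2(t)$. This identity extends from $\Dom$ to $\X$ because $\bL$ is closed. By \eqref{eq:tail} with $n=0$ and $N=2$, we have $\|A_1(t)\|=O(1)$ and $\|A_2(t)\|=O(t)$ for bounded $t$. So $F=A_1(1+A_2)^{-1}$ exists and is bounded for small $t$. If $\phi$ is bounded, then $A_2=0$ on $(0,T/\phi(\infty)]$, and $T$ is arbitrary. This proves (R).

Now \eqref{eq:inv} gives $\|U_n(t)\|\le(1+\varepsilon_n)\sup_{[0,2T]}\|G\|$ for $t\le cT$ and all $n$ beyond some $n_0$. The bound for $n<n_0$ follows from $G_n=\cY_{n+1}G_{n+1}$. As $T$ is arbitrary, (HY) holds.

\smallskip\noindent\emph{Step 4: a stopped martingale.}
In Steps 4 to 6 we assume that $\Dom$ is dense and that (HY) holds. Fix $T$, with its $M$ and $n_0$, and put $t_0=T/\lambda_{n_0}$. Let $\eta$ be as in Proposition \ref{prop:op}(ii). For $p\ge n_0$ let $U_p^\circ$ equal $U_p$ on $(0,T]$ and $0$ beyond $T$, so that $\|U_p^\circ\|\le M$.

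By \eqref{eq:rec}, $U_k(x)=\E[U_{k+1}(xZ_{k+1}/Z_k)]$ for $k\ge n_0$ and $x\le T$. Let $n_0\le n\le p$ and $x\le T$, and stop the sequence $U_k(xZ_k/Z_n)$, $k\ge n$, when its argument first exceeds $T/2$. Since $Z_{k+1}\le2Z_k$, the argument stays in $(0,T]$, and the stopped sequence is a bounded martingale. Hence
\begin{equation}\label{eq:stop}
\big\|U_n(x)-\E[U_p^\circ(xZ_p/Z_n)]\big\|\le2M\,\Prob\Big(\max_{n\le k\le p}xZ_k/Z_n>T/2\Big).
\end{equation}
For $t\le t_0$ we have $tZ_{n_0}\le T$ and $F(t)=\E[U_{n_0}(tZ_{n_0})]$. So \eqref{eq:stop} and Doob's inequality give
\begin{equation}\label{eq:doob}
\big\|F(t)-\E[U_p^\circ(tZ_p)]\big\|\le2M(2t/T)^N\Lambda_p(N),\qquad t\le t_0,\quad N\ge1 .
\end{equation}

\smallskip\noindent\emph{Step 5: the frequencies where $J$ is small.}
Put $h_p(s)=U_p^\circ(e^s)$ and $s_*=\log(T/2)-5$. We show that for each $\chi\in C_c^\infty(-\infty,s_*)$, uniformly in $p\ge n_0$,
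\begin{equation}\label{eq:res}
\big\|\widehat{\chi h_p}(y)\big\|\le Cy^{-2}\qquad\text{if }|y|\ge12/\eta\text{ and }J(y)\le\eta|y|/8 .
\end{equation}
The method is to test against Gaussian wave packets, as in analytic microlocal analysis \cite{Sj}. We take $y>0$, the other sign being symmetric. Constants do not depend on $p$ or $y$. Put $\ell=\eta y/12\ge1$ and
\[
\mathrm g(x)=\sqrt{\frac\ell{2\pi}}\,e^{iyx-\ell x^2/2},\qquad
\mathrm k(x)=\frac1{2\pi}\int_\R e^{(N+iv)x}\,\frac{e^{(N+i(v-y))^2/(2\ell)}}{\Lambda_p(N+iv)}dv .
\]
The function $\mathrm k$ is entire and, by Cauchy's theorem, does not depend on $N\ge-\frac12$. Taking $N=0$ shows that $\E[\mathrm k(x+\log Z_p)]=\mathrm g(x)$. We use Proposition \ref{prop:W}(i), the inequality $\eta\le\frac14$, and the bound $\int e^{4|w|-w^2/(2\ell)}dw\le C\sqrt\ell\,e^{8\ell}$. They give, for $0\le\Im x\le\eta$,
\begin{equation}\label{eq:k}
|\mathrm k(x)|\le\frac{Cy^2}{\Lambda_p(N)}\exp\Big(N\Re x-y\Im x+\frac{N^2}{2\ell}+8\ell+2J(y)\Big).
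\end{equation}
Put $g(s)=\E[h_p(s+\log Z_p)]$ and $s_1=\log t_0$. Then $\mathrm g*h_p=\mathrm k*g$, so for $s_0\le s_*$
\[
\mathrm g*h_p(s_0)=\int_{-\infty}^{s_1}\mathrm k(s_0-s)\big(g(s)-F(e^s)\big)ds+\int_{s_1}^\infty\mathrm k(s_0-s)g(s)ds+\int_{-\infty}^{s_1}\mathrm k(s_0-s)F(e^s)ds .
\]
Take $N=5\ell$ in \eqref{eq:k}. Since $2e^{s_0}/T\le e^{-5}$,
\begin{equation}\label{eq:gain}
(2e^{s_0}/T)^Ne^{N^2/(2\ell)+8\ell}\le e^{-4\ell}.
\end{equation}

For the first integral, \eqref{eq:doob} with $N+1$ and \eqref{eq:Lam} give
\[
\|g(s)-F(e^s)\|\le2M\phi(N+1)\Lambda_p(N)(2e^s/T)^{N+1}.
\]
By \eqref{eq:k} and \eqref{eq:gain}, this integral is $O(y^3e^{2J(y)-4\ell})$.

For the second integral, $\|g\|\le M$. Moreover \eqref{eq:Lam} and $t_0\lambda_{n_0}=T$ give
\[
\frac{e^{N(s_0-s)}}{\Lambda_p(N)}\le(1+N)^{n_0}(e^{s_0}/T)^Ne^{-N(s-s_1)} .
\]
So this integral is $O(y^{n_0+2}e^{2J(y)-4\ell})$.

In the third integral we move the contour to the half-line $\Im s=-\eta$, $\Re s\le s_1$, followed by the vertical segment ending at $s_1$. This is allowed by Proposition \ref{prop:op}(ii). The segment is estimated like the second integral. On the half-line we use \eqref{eq:k} with $N=-\frac12$ and with $N=1$, recalling \eqref{eq:Lam} and $\Lambda_p(1)=\phi(1)$. Since $\eta y=12\ell$, we obtain
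\[
|\mathrm k(x+i\eta)|\le Cy^2e^{-|x|/2}e^{2J(y)-4\ell},\qquad x\in\R .
\]

Finally, $2J(y)-4\ell\le-\eta y/12$. Altogether,
\[
\sup_{s_0\le s_*}\|\mathrm g*h_p(s_0)\|\le Cy^{n_0+3}e^{-\eta y/12}.
\]
Let $\chi_\ell=\chi-\chi''/(2\ell)$. By Taylor's formula, $\|\chi_\ell*|\mathrm g|-\chi\|_{L^1}\le C\ell^{-2}$. Also
\[
\int\chi_\ell(s_0)e^{-iys_0}\,\mathrm g*h_p(s_0)\,ds_0=\int(\chi_\ell*|\mathrm g|)(s)e^{-iys}h_p(s)\,ds .
\]
The left side is exponentially small, and the right side is $\widehat{\chi h_p}(y)+O(\ell^{-2})$. This proves \eqref{eq:res}.

\smallskip\noindent\emph{Step 6: sufficiency.}
Let $V_1(dx)=e^{-x}V(dx)$, and take $\nu$ from Proposition \ref{prop:W}(iv) with $\delta=\eta/8$. For $\chi$ as in Step 5,
\[
V_1*(\chi h_p)(s)=\nu*(\chi h_p)(s)+\frac1{2\pi}\int_\R e^{iys}\Big(\frac1{\phi(1+iy)}-\widehat\nu(y)\Big)\widehat{\chi h_p}(y)\,dy .
\]
The first term is equicontinuous in $s$, because $\nu\in L^1$ and $\|h_p\|\le M$. For large $|y|$, the integrand of the second term vanishes if $J(y)\ge\delta|y|$ and is $O(y^{-2})$ otherwise, by \eqref{eq:res}. So the second term is equicontinuous too.

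Given $s_2<s_3<s_*$ and $a>0$, choose $0\le\chi\le1$ with $\chi=1$ on $[s_2-a,s_3]$. On $[s_2,s_3]$, the functions $V_1*h_p$ and $V_1*(\chi h_p)$ differ by at most $MV_1(a,\infty)$, which is small for large $a$. Hence the functions $\cY_1U_p$, $p\ge n_0$, are equicontinuous on compact subsets of $(0,e^{-5}T/2)$.

For $f\in\Dom$, the second identity in \eqref{eq:rec} reads
\begin{equation}\label{eq:Un}
U_n(t)f=f+\frac t{\phi(1)}(\cY_1U_{n+1})\Big(\frac{\lambda_{n+1}}{\lambda_n}t\Big)\bL f .
\end{equation}
So the functions $U_nf$, $n\ge n_0$, are equicontinuous on $[0,T_1]$, where $T_1=e^{-7}T$. Moreover, $\sup_{k\ge n}|Z_k/Z_n-1|\to0$ almost surely. By \eqref{eq:stop}, it follows that $(U_nf)$ is uniformly Cauchy on $[0,T_1/2]$. By density and the bound $M$, this holds for all $f\in\X$.

As $T$ is arbitrary, $U_n$ converges strongly and locally uniformly on $[0,\infty)$ to a strongly continuous family $G$ which commutes with $\bL$. Since $\lambda_{n+1}/\lambda_n\to1$, passing to the limit in \eqref{eq:Un} shows that $Gf$ solves \eqref{eq:V} for $f\in\Dom$. Uniqueness was shown in Step 2. This proves (i) and, with Proposition \ref{prop:op}(i), also (ii).

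\smallskip\noindent\emph{Step 7: bounded families.}
If $\|G\|\le M$, then $\cR$ can be applied to \eqref{eq:V} without truncation. This gives $F=\cR G$ on $(0,\infty)$, hence $G_n=\cR_nG$ and $\|G_n\|\le M$. The converse follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sector}]
Write $\cG=\cG_\phi$ and $\Theta=\Theta_\phi$. The power series and analytic continuation give
\begin{equation}\label{eq:scalar}
\cG(t\lambda)=1+\lambda\,\cK[\cG(\,\cdot\,\lambda)](t)
\end{equation}
whenever $\cG$ is defined on the segment $[0,t\lambda]$.

(i) Fix $T$, $\vartheta'\in(\Theta,\vartheta)$ and $0<\gamma<\vartheta'-\Theta$. Let $\mathcal C_\rho$ be the positively oriented boundary of $\{|w|<\rho,\ |\arg w|<\vartheta'\}$. For $0<|z|\le T$ and $|\arg z|\le\gamma$, define the Dunford integral
\[
G(z)=\frac1{2\pi i}\int_{\mathcal C_\rho}\cG(z/w)F(w)\frac{dw}w,\qquad\frac{|z|}{\phi(\infty)}<\rho\le r .
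\]
On the two segments, $|\cG(z/w)|\le C|w/z|^{1/2}$ by Proposition \ref{prop:W}(iii). So the integral converges and is holomorphic in $z$. By Cauchy's theorem it does not depend on the contour. The choice $\rho=\min(r,2|z|/\phi(1))$ shows that $G$ is bounded.

Deforming $\mathcal C_\rho$ into a circle gives $\frac1{2\pi i}\int\cG(t/w)\,dw/w=1$. Also $\int F(w)dw=0$. For $f\in\Dom$ we have $F(w)f=f+wF(w)\bL f$, so by \eqref{eq:scalar} and Fubini's theorem,
\[
G(t)f-f=\frac1{2\pi i}\int_{\mathcal C_r}\big(\cG(t/w)-1\big)F(w)\bL f\,dw=(\cK G\bL f)(t).
\]
In particular $G(t)f\to f$ as $t\to0$, and by density this holds for all $f\in\X$. As $T$ is arbitrary, $Gf$ solves \eqref{eq:V} for $f\in\Dom$. Uniqueness follows from Step 2 above, since (R) holds. The functions $u=\m^{-1}\cO Gf$ and $\bL u=\m^{-1}\cO G\bL f$ are holomorphic in the same sector as $G$.

(ii) If $\Theta>0$, then $\phi$ is unbounded by Proposition \ref{prop:W}(ii), and $\cG$ is entire. If $\Theta=0$, then $\cG$ is holomorphic off $[\phi(\infty),\infty)$. In both cases $\cG$ is holomorphic near the spectrum of $\bL$. Assume well-posedness. By \eqref{eq:scalar} and uniqueness, $G(t)=\cG(t\bL)$, first on vectors with bounded spectral support and then everywhere. Hence $\cG(-q)$ is bounded for $|\arg q|\le\pi-\vartheta$. For $\bL=d/dx$ this follows instead from $\cG(-q)=\E[e^{-qI}]$. Proposition \ref{prop:W}(iii) now gives $\vartheta\ge\Theta$.

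Suppose that all solutions extend to $|\arg t|<\gamma$, and let $\gamma''<\gamma'<\gamma$. Recall that $\m u'=G\bL f$. Cauchy's inequalities in the variable $\log t$ and the uniform boundedness principle give
\[
\big\|(\D^kG)(1)\,\bL(1-\bL)^{-1}\big\|\le Ck!\,(\gamma')^{-k},\qquad k\ge0 .
\]
Thus $|\D^k\cG(\lambda)|\le C'k!(\gamma')^{-k}$ for all $\lambda$ with $|\arg\lambda|=\vartheta$ and $|\lambda|\ge\phi(1)/2$. Use Taylor's formula in $\log\lambda$ at these points, and the power series of $\cG$ for $|q|\le\phi(1)/2$. They extend $\cG(-q)$ boundedly to $|\arg q|<\pi-\vartheta+\gamma''$. By Proposition \ref{prop:W}(iii), $\gamma''\le\vartheta-\Theta$.

(iii) Condition (R) is necessary by Theorem \ref{thm:HY}. If $\phi$ varies slowly, then $\Theta=0$, and Proposition \ref{prop:op}(ii) shows that (R) implies the hypothesis of (i). Otherwise $\Theta>0$. A normal operator as in (ii) with $\vartheta<\Theta$ then satisfies (R), but its problem is not well posed.
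\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sg}]
The variable $I$ has exponential moments of all orders below $\phi(\infty)$. So for $f\in\Dom$, the function $v(t)=\E[P_{tI}f]$ belongs to $C([0,\infty);\Dom)$. By \eqref{eq:RI}, testing on powers gives
\[
\cK\big[\E\,h(\,\cdot\,I)\big](t)=\E\int_0^{tI}h(s)ds .
\]
With $h(s)=P_s\bL f$ this is \eqref{eq:V}. Uniqueness follows from Step 2, since (R) holds.

Let $\xi$ have law $O/\m$ and be independent of $I$. Then $u(t)=\m^{-1}\cO v(t)=\E[P_{tIe^{-\xi}}f]$, and
\[
\E[(Ie^{-\xi})^z]=\frac{\Gamma(z+1)}{W_\phi(z+1)}\,\frac{\phi(z)}{\m z}=\frac{\Gamma(z)}{\m W_\phi(z)} .
\]
By \eqref{eq:zeta}, $Ie^{-\xi}$ has the law of $\zeta_1$. The last assertion is Theorem \ref{thm:sector}(i) with $\vartheta=\pi/2$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Caputo derivative}
Let $0<\alpha<1$ and $\phi(z)=\Gamma(z+\alpha)/\Gamma(z)$. Then $\Theta_\phi=\alpha\pi/2$, and Corollary \ref{cor:sg} gives the half-angle $(1-\alpha)\pi/(2\alpha)$ found in \cite{Ba}. The sector contains the right half-plane only when $\alpha\le1/2$.

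Here $\cG_{\phi_\alpha}=\Gamma(\alpha)E_{\alpha,\alpha}$, where $E_{\alpha,\alpha}$ is the two-parameter Mittag-Leffler function. Definition \ref{def:wp} thus asks for more than the existence of an $\alpha$-resolvent family $E_\alpha(t^\alpha\bL)$. That weaker notion is also covered. Apply the last assertion of Theorem \ref{thm:HY} to the Bernstein function $\Gamma(\alpha z+1)/\Gamma(\alpha z+1-\alpha)$. In the original time variable, $\cK$ is then the Riemann--Liouville integral of order $\alpha$, and \eqref{eq:V} is the usual Volterra form of the fractional problem. The criterion is (HY) for
\[
G_n(t^\alpha)=\frac1{\Gamma(\alpha n+1)}\Big(\frac{{}^Cd^\alpha}{dt^\alpha}\Big)^n\Big[t^{\alpha n}(1-t^\alpha\bL)^{-1}\Big].
\]
In this special case, a different necessary and sufficient condition follows by combining \cite{Ba} with \cite{AM}.

\subsection{Operators that generate no semigroup}
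Let $\bL=e^{i\gamma}\Delta$ on $L^2(\R^d)$, with $\pi/2<\gamma<\pi$. This operator generates no $C_0$-semigroup, but \eqref{eq:CP} is well posed whenever $\gamma<\pi-\Theta_\phi$. For the gamma subordinator, $\phi(z)=\log(1+z/\beta)$ with $\beta>0$, every such $\gamma$ is allowed. More generally, for this $\phi$ the problem is well posed exactly when $\Dom$ is dense and
\[
\limsup_{\lambda\to+\infty}\|\lambda(\lambda-\bL)^{-1}\|<\infty .
\]
If $\beta<\alpha$, this $\phi$ lies outside the class treated in \cite[Theorem 4.1]{PS}.

\subsection{The Poisson case}\label{sec:poisson}
Let $\phi(z)=1-\mathfrak q^z$ with $0<\mathfrak q<1$, and let $\alpha=1$. The potential measure is purely atomic, and $\Theta_\phi=0$. Since $\phi(2\pi i/\log\mathfrak q)=0$, the function
\[
u(t)=t\cos(2\pi\log t/\log\mathfrak q)
\]
solves \eqref{eq:CP} with $\bL=0$ and $f=0$. So the continuity of $u'$ at $0$ cannot be dropped from Definition \ref{def:wp}.

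Solutions of well-posed problems can also grow arbitrarily fast. We have $\cG_\phi(q)\ge1/(1-q)$ for $0<q<1$. Given any numbers $a_k$, we can therefore choose non-real $q_k$ with $|q_k|<1$ and $|\cG_\phi(q_k)|\ge a_k$. Let $\bL$ be the diagonal operator on $\ell^2$ with eigenvalues $q_k/k$. Its spectrum does not meet $(0,\infty)$, so \eqref{eq:CP} is well posed by Theorem \ref{thm:sector}(iii). Yet $\|G(k)\|\ge a_k$ for all $k$. Thus no generation theorem that prescribes a rate of growth covers all well-posed problems.

\end{document}
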